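# Steady shear-thinning flows with arbitrarily large inflow and outflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existence theorems for steady shear-thinning flows with Dirichlet data have so far required the normal velocity on the boundary to be small. We remove this restriction. Under Leray's zero-flux condition, weak solutions exist for data of any size in plane domains when $p>1+1/\sqrt2$. They also exist for axisymmetric flows in space when $p\ge 15/8$, or $p>9/5$ without swirl. For fluids with positive viscosity at infinite shear rate, we solve the fully inhomogeneous plane problem with arbitrary fluxes and arbitrary prescribed divergence. This extends the planar theorem of Korobkov, Pileckas and Russo. The proofs use test functions built from the stream function of the solution itself.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary components $\Gamma_0,\dots,\Gamma_N$. We study the system considered by Jeßberger and Růžička [JR1]:
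$$
-\operatorname{div}S(x,Dv)+v\cdot\nabla v+\nabla\pi=f,\qquad \operatorname{div}v=\kappa,\qquad v|_{\partial\Omega}=a. \tag{1}
$$
Here $Dv$ is the symmetric gradient. The stress $S:\Omega\times\mathbb R^{d\times d}_{\rm sym}\to\mathbb R^{d\times d}_{\rm sym}$ is a Carathéodory function, strictly monotone in its second argument, and
$$
S(x,A):A\ge \alpha|A|^p-\gamma,\qquad |S(x,A)|\le\gamma(1+|A|^{p-1}) \tag{2}
$$
for some $\alpha,\gamma>0$. This includes every stress with $p$-$\delta$-structure, such as $S=(\delta+|A|)^{p-2}A$. For $p<2$ these fluids are shear-thinning.

We always assume $f\in W^{-1,p'}(\Omega)$, $\kappa\in L^p(\Omega)$, $a\in W^{1-1/p,p}(\partial\Omega)$, and the necessary compatibility condition
$$
\sum_jF_j=\int_\Omega\kappa,\qquad F_j:=\int_{\Gamma_j}a\cdot n .
$$
Let $V_p$ be the space of solenoidal fields in $W^{1,p}_0(\Omega)$. A *weak solution* is a field $v\in W^{1,p}(\Omega)$ with divergence $\kappa$ and trace $a$ that satisfies the momentum equation against all of $V_p$. In the ranges of $p$ considered below, de Rham's theorem then gives a pressure in $L^{p'}$.

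### Previous results

For $p>2$, the problem is solvable for all data by coercivity [MR].

For the Navier–Stokes equations with $\kappa=0$, Leray [Le] and Hopf [H] proved existence for data of any size when all $F_j=0$. Amick [A] allowed fluxes in symmetric plane domains. Korobkov, Pileckas and Russo [KPR] allowed arbitrary fluxes for plane and axisymmetric flows, and Zhang [Z] recently extended their theorem to Lipschitz domains and energy-class data. For $\kappa\ne0$, the results known to me require smallness.

For $p<2$ the dissipation grows like $\|\nabla v\|_p^p$, while the convective term in the energy estimate grows like $\|\nabla v\|_p^2$. Even the analogue of the Leray–Hopf theorem has been missing. Existence is known in the following cases:

- small data, by Blavier and Mikelić [BM] and, for all $p>2d/(d+2)$, by [JR1];
- large *tangential* data when $p>2-1/d$, by Lanzendörfer [La];
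- data satisfying a condition that unifies these two cases [JR2], in which $a\cdot n$ and $\kappa$ must still be small.

The introduction of [JR2] surveys related work. None of these results allows a large flow through a disc or a rectangle for general data.

### New results

**Theorem 1 (plane flows).** *Let $d=2$, $\kappa=0$, and $F_j=0$ for all $j$. Assume that either*

1. *$1+1/\sqrt2<p\le2$ and $a\in H^{1/2}(\partial\Omega)$, or*
2. *$7/4<p<2$, with no additional assumption on $a$.*

*Then the set of weak solutions of (1) is nonempty and bounded in $W^{1,p}$. The problem remains solvable for all compatible data in a neighbourhood of $(0,a)$ in $L^p\times W^{1-1/p,p}$.*

*If $S$ is isotropic and $\Omega,a,f$ are symmetric under reflection in a line, then a solution exists even if the components $\Gamma_j$ meeting that line carry arbitrary fluxes.*

Here *isotropic* means that $S$ is independent of $x$ and $S(QAQ^T)=QS(A)Q^T$ for all orthogonal $Q$. In a simply connected domain the flux hypothesis is just the compatibility condition.

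**Theorem 2 (axisymmetric flows).** *Let $d=3$, $\kappa=0$, and let $S$ be isotropic. Let $\Omega$ and $a$ be smooth, and let $\Omega,a,f$ be axisymmetric. Then (1) has an axisymmetric weak solution if either*

1. *$15/8\le p\le2$ and $F_j=0$ for all $j$, with swirl allowed, or*
2. *$9/5<p\le2$, the data have no swirl, and $F_j=0$ for those $\Gamma_j$ that do not meet the axis.*

**Theorem 3 (arbitrary fluxes and divergence).** *Let $d=2$, let (2) hold with $p=2$, and suppose that for some $\nu>0$*
$$
S(x,A)=2\nu A+o(|A|)\quad\text{as }|A|\to\infty,\text{ uniformly in }x. \tag{3}
$$
*Then for all $f\in H^{-1}$ and all compatible $\kappa\in L^2$, $a\in H^{1/2}$, the set of weak solutions of (1) is nonempty and bounded in $H^1$.*

Theorem 3 covers $S=\mu_0A+\mu(\delta+|A|)^{r-2}A$ for $\mu_0>0$, $\mu\ge0$ and every $r\in(1,2)$. It also covers the monotone Carreau–Yasuda and Cross laws with positive infinite-shear viscosity. The case $S=2\nu A$, $\kappa=0$ is the planar theorem of [KPR] and [Z], of which we obtain a short proof. To my knowledge, large $\kappa$ is new even for the Navier–Stokes equations.

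The method also improves the classical Newtonian estimate, for which Hopf's construction gives a bound exponential in $1/\nu$.

**Corollary 4.** *In Theorem 1 let $p=2$ and $S=2\nu A$ with $0<\nu\le1$. For every $\sigma>0$, all weak solutions satisfy $\|\nabla v\|_2\le C(\Omega,a,f,\sigma)\,\nu^{-3-\sigma}$.*

I do not claim that the thresholds for $p$ are sharp. General three-dimensional flows are not treated. Neither are large $\kappa$, or large fluxes without symmetry, when $p<2$.

### Method

Hopf cuts off the boundary data using the distance to $\partial\Omega$. For Theorems 1 and 2 we cut off using the stream function of the unknown. The large part of the resulting extension is parallel to the flow, so the leading convective term does no work on it. This gains a power of $\|\nabla v\|_p$, where Hopf's cutoff gains a logarithm.

For Theorem 3 we multiply the velocity by functions that are constant on its streamlines. This is a weak form of Prandtl–Batchelor averaging [B]. The setting is Leray's contradiction argument, and the use of the Bernoulli function and of level curves goes back to [A] and [KPR]. Unlike [KPR], we need no elliptic equation for the head pressure of the viscous flow.

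## 2. Reduction to an a priori bound

In all three theorems $3d/(d+2)<p\le2$. Hence $W^{1,p}$ embeds compactly in $L^{2p'}$, and the form $b(u,v,w)=\int_\Omega(u\cdot\nabla v)\cdot w$ is continuous on $(W^{1,p})^3$. Since $v\cdot\nabla v=\operatorname{curl}v\times v+\nabla|v|^2/2$, density gives
$$
b(v,v,\varphi)=\int(\operatorname{curl}v\times v)\cdot\varphi\quad\text{if }\operatorname{div}\varphi=0\text{ and }v\text{ or }\varphi\text{ has zero trace}. \tag{4}
$$
This does not require $\operatorname{div}v=0$. In the plane, $\operatorname{curl}v\times v$ means $(\operatorname{curl}v)v^\perp$, where $v^\perp=(-v_2,v_1)$. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

The trace theorem and Bogovskiĭ's operator give $h\in W^{1,p}$ with divergence $\kappa$ and trace $a$, with norm controlled by the data [JR1, §2.2]. For $\lambda\in[0,1]$ consider
$$
v\in h+V_p,\qquad \int S(x,Dv):D\varphi+\lambda\,b(v,v,\varphi)=\langle f,\varphi\rangle\quad(\varphi\in V_p). \tag{5}
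$$

**Lemma 5.** *Let a group of orthogonal maps leave $\Omega,S,h,f$ invariant. If the invariant solutions of (5) are bounded in $W^{1,p}$ uniformly in $\lambda$, then (1) has an invariant weak solution. If the group is trivial, (1) is also solvable for all compatible data near $(\kappa,a)$.*

*Proof.* For $w\in L^{2p'}$, the Browder–Minty theorem gives a unique $v=\mathcal T(\lambda,h,w)\in h+V_p$ with
$$
\int S(x,Dv):D\varphi=\langle f,\varphi\rangle+\lambda\int\big(w\otimes w:\nabla\varphi+(\operatorname{div}h)\,w\cdot\varphi\big)\quad(\varphi\in V_p).
$$
The map $\mathcal T$ sends bounded sets to bounded sets of $W^{1,p}$. If $(\lambda_n,h_n,w_n)$ converges, the right-hand sides converge strongly in $V_p^*$. Minty's argument and uniqueness then identify the weak limit of the $v_n$. So $\mathcal T$ is continuous and compact into $L^{2p'}$.

By uniqueness, $\mathcal T(\lambda,h,\cdot)$ preserves invariant fields. Its fixed points solve (5), and it is constant for $\lambda=0$. Therefore $I-\mathcal T(1,h,\cdot)$ has Leray–Schauder degree one on a large ball of invariant fields.

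For the trivial group, compactness shows that $\mathcal T(1,h',\cdot)$ has no fixed point on the boundary of this ball when $h'$ is near $h$. Its degree is thus still one. ∎

For a solution of (5) put
$$
u=v-h,\qquad R=1+\|\nabla u\|_p,
$$
and extend $u$ by zero. Constants $C$ may depend on the data, but not on $v$ or $\lambda$. For any $g\in h+V_p$, test (5) with $v-g$. By (2) and Korn's inequality,
$$
R^p\le C\big(R+R^{p-1}\|g\|_{1,p}+|b(v,v,v-g)|\big). \tag{6}
$$
We are free to let $g$ depend on $v$.

**The cutoff.** In Sections 3 and 4, $u$ has a continuous, compactly supported stream function $\psi$. It is locally constant outside $\overline\Omega$, so it equals a constant $c_j$ on $\Gamma_j$. Put $\mathcal C=\{0,c_0,\dots,c_N\}$.

Fix $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. For $1/R\le\varepsilon\le1$ define
$$
L=\varepsilon R\ge1,\qquad \chi(t)=1-\prod_{c\in\mathcal C}\Big(1-\chi_0\Big(\frac{t-c}{L}\Big)\Big),\qquad E=\Omega\cap\bigcup_{c\in\mathcal C}\{|\psi-c|<L\}.
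$$
Then $\chi(\psi)=1$ and $\chi'(\psi)=0$ near $\partial\Omega\cup\{\psi=0\}$. Moreover, in $\Omega$,
$$
|\chi^{(k)}(\psi)|\le CL^{-k}\mathbf 1_E\qquad(k=0,1,2). \tag{7}
$$
We also use the truncations
$$
T_c(t)=\int_0^t\mathbf 1_{(c-L,c+L)},\qquad |T_c(t)|\le\min(2L,|t|).
$$

## 3. Plane flows: proof of Theorem 1

Write $u=\nabla^\perp\psi$ with $\psi\in W^{2,p}(\mathbb R^2)$ compactly supported. The set $E$ may have large area, but $u$ is small on it.

**Lemma 6.** *For $2\le q\le2p$ we have $\|u\|_{L^q(E)}\le CR\,\varepsilon^{1/q}$.*

*Proof.* Let $X=|\nabla\psi|^{q-2}\nabla\psi$, so that $|\nabla X|\le C|u|^{q-2}|\nabla u|$. Since $(q-2)p'\le2p$ and $W^{1,p}\subset L^{2p}$, Hölder's inequality gives $\|\nabla X\|_1\le CR^{q-1}$. Hence
$$
\int_{|\psi-c|<L}|u|^q=\int\nabla T_c(\psi)\cdot X=-\int T_c(\psi)\operatorname{div}X\le CLR^{q-1}.
$$
Sum over $c\in\mathcal C$. ∎

**The extension.** Since $h$ is solenoidal and all its fluxes vanish, $h=\nabla^\perp\Psi$ with $\Psi\in W^{2,p}(\Omega)\subset L^\infty(\Omega)$. Define
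$$
g=\nabla^\perp\big(\chi(\psi)\Psi\big)=\chi(\psi)\,h+\chi'(\psi)\,\Psi\,u. \tag{8}
$$
This field is solenoidal and equals $h$ near $\partial\Omega$. By (7),
$$
|g|+|\nabla g|\le C\Big(|h|+|\nabla h|+\frac{|u|+|h||u|+|\nabla u|}{L}+\frac{|u|^2}{L^2}\mathbf 1_E\Big).
$$
We have $\||h||u|\|_p\le\|h\|_{2p}\|u\|_{2p}\le CR$. Lemma 6 with $q=2p$ bounds the last term. Thus $g\in h+V_p$ and
$$
\|g\|_{1,p}\le C\varepsilon^{-(2-1/p)}. \tag{9}
$$

**The convective term.** Since $v=u+h$,
$$
v^\perp\cdot v=0,\qquad v^\perp\cdot h=u^\perp\cdot h,\qquad v^\perp\cdot u=-u^\perp\cdot h.
$$
So (4) and (8) give the exact identity
$$
b(v,v,v-g)=-\int(\operatorname{curl}v)\,\big(\chi(\psi)-\chi'(\psi)\Psi\big)\,u^\perp\cdot h .
$$
The middle factor is bounded by $C\mathbf 1_E$, because $L\ge1$. Suppose that $h\in L^m$, where $1/p+1/q+1/m=1$ and $2\le q\le2p$. Then Lemma 6 yields
$$
|b(v,v,v-g)|\le CR^2\varepsilon^{1/q}. \tag{10}
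$$

**The bound.** Insert (9) and (10) in (6), with $\varepsilon=R^{-t}$ and $0<t<1$:
$$
R^p\le C\big(R+R^{\,p-1+t(2-1/p)}+R^{\,2-t/q}\big).
$$
All exponents on the right are smaller than $p$ provided that
$$
q(2-p)<t<\frac{p}{2p-1}. \tag{11}
$$

In case 1 choose $h\in H^1$. Then $m$ may be arbitrarily large, so $q$ may be arbitrarily close to $p'\in[2,2p)$. A number $t$ satisfying (11) exists if $(2-p)(2p-1)<p-1$. This is the inequality $2p^2-4p+1>0$, which holds for $p>1+1/\sqrt2$.

In case 2 take $m=2p/(2-p)$. Then $q=2p/(3p-4)\in[2,2p]$. A suitable $t$ exists if $2(2-p)(2p-1)<3p-4$, that is, if $p>7/4$.

In both cases $R\le C$, and Lemma 5 proves the first part of the theorem.

**Symmetric domains.** Take $h$ symmetric, by averaging, and consider symmetric solutions of (5). Then $\psi$ is odd under the reflection, so it vanishes on the axis.

A hole whose boundary meets the axis is symmetric and connected, so it contains a point $x_j$ of the axis. Subtracting suitable multiples of
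$$
\frac{x-x_j}{|x-x_j|^2}=-\nabla^\perp\arg(x-x_j)
$$
from $h$ removes all fluxes. Hence $h=\nabla^\perp\Psi$ off the axis, with $\Psi$ bounded.

Near the axis $\chi(\psi)=1$ and $\chi'(\psi)=0$, so the last expression in (8) equals $h$ there. It therefore still defines an element of $h+V_p$, and (9) and (10) are unchanged. Lemma 5 completes the proof. ∎

**Proof of Corollary 4.** Fix $q\in(2,4]$. Keeping track of $\nu$ in (6), and using (9) and (10), we get
$$
\nu R^2\le C_1\big(R+(1+\nu R)\varepsilon^{-3/2}+R^2\varepsilon^{1/q}\big),
$$
with $C_1\ge1$ independent of $\nu$. Take $\varepsilon=(\nu/2C_1)^q$. Either $R<1/\varepsilon$, or this choice is admissible and $\nu R\ge1$. In the second case the last term is absorbed, and $R\le C(\nu^{-1}+\varepsilon^{-3/2})$. In both cases $R\le C\nu^{-3q/2}$. Choose $q$ close to $2$. ∎

## 4. Axisymmetric flows: proof of Theorem 2

Use cylindrical coordinates $(r,\theta,z)$. Put $\xi=re_\theta$ and $p^*=3p/(3-p)>3$. We apply Lemma 5 to the group of rotations about the axis. In case 2 we add a reflection in a meridian plane, so that invariant fields have no swirl.

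For axisymmetric $u\in V_p$ write $u=u_m+u_\theta e_\theta$. The meridional part $u_m$ is the average of $u$ and its reflection, so $u_m\in V_p$. Also
$$
|\nabla u_m|+|\nabla u_\theta|+|u_\theta|/r\le C|\nabla u|.
$$

Axisymmetry and $\operatorname{div}u=0$ give $\operatorname{curl}(\xi\times u)=u\cdot\nabla\xi-\xi\cdot\nabla u=0$. Thus $\xi\times u=\nabla\psi$ for a compactly supported $\psi\in W^{2,p}(\mathbb R^3)\subset C^0$, and
$$
u_m=\nabla\psi\times\nabla\theta,\qquad|\nabla\psi|=r|u_m|,\qquad\|\psi/r^2\|_{p^*}\le C\|u\|_{p^*}. \tag{12}
$$
For smooth $u$, the last estimate is Hardy's inequality in the variable $r^2$, applied to $\psi=\int_0^ru_z(s,z)\,s\,ds$. It extends by mollification.

Set $\vartheta=9/10$ in case 1 and $\vartheta=3/4$ in case 2.

**Lemma 7.** *We have $\|r|u_m|^2\|_{L^p(E)}\le CR^2\varepsilon^{1/p}$ and $\|u_m\|_{L^{p'}(E)}\le CR\,\varepsilon^{\vartheta/p'}$.*

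*Proof.* Let $W=T_c(\psi)\nabla\theta$. Off the axis, $|W|\le|\psi|/r$ and $|\nabla W|\le C(|u|+|\psi|/r^2)$. The axis has zero $\mathcal H^2$-measure, so (12) gives $W\in W^{1,p^*}(\mathbb R^3)$. Its curl is $\mathbf 1_{\{|\psi-c|<L\}}u_m$. Hence, for compactly supported $X\in W^{1,1}$,
$$
\int_{|\psi-c|<L}u_m\cdot X=\int W\cdot\operatorname{curl}X. \tag{13}
$$

First take $X=r^p|u_m|^{2p-2}u_m$ and use $|W|\le2L/r$. The right side of (13) is at most
$$
CL\int_\Omega\big(|u|^{2p-2}|\nabla u|+r^{p-2}|u|^{2p-1}\big)\le CLR^{2p-1}.
$$
Here we used $2p\le p^*$, and $r^{p-2}\in L^{2p}(\Omega)$, which holds because $p(2-p)<1$. This proves the first estimate.

Next take $X=|u_m|^{p'-2}u_m$ and use
$$
|W|\le(2L)^\vartheta\,|\psi/r^2|^{1-\vartheta}\,r^{1-2\vartheta}.
$$
By (12) and Hölder's inequality, the right side of (13) is at most $CL^\vartheta R^{p'-\vartheta}$, provided that
$$
\frac1p+\frac{p'-1-\vartheta}{p^*}+\frac{2\vartheta-1}{2}<1.
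$$
The left side decreases in $p$. It is below $0.99$ at $(p,\vartheta)=(15/8,9/10)$, and it equals $11/12$ at $(9/5,3/4)$. ∎

**The fixed extension.** In case 1, take a large ball centred on the axis. Solve the Stokes problem in $\Omega$ and in each component of the complement of $\overline\Omega$ in the ball, with data $a$ on $\partial\Omega$ and $0$ on the sphere. This is possible because all $F_j=0$, and the solutions are smooth up to the boundary [G, Ch. IV].

Together they form an axisymmetric, solenoidal, compactly supported Lipschitz field $h$ on $\mathbb R^3$. Its stream function $\Psi$ satisfies $|\nabla\Psi|\le Cr$ and $|\Psi|\le Cr^2$. In particular, $\Psi\nabla\theta$ is Lipschitz.

In case 2, first remove the fluxes by subtracting multiples of $(x-x_j)/|x-x_j|^3$, with $x_j$ on the axis inside the relevant holes. These fields have the stream functions $-(z-z_j)/|x-x_j|$, which are smooth on $\overline\Omega$. Extend the remainder as above and add the sources back. This gives Lipschitz $h$ and $\Psi$ on $\overline\Omega$ with $h=\nabla\Psi\times\nabla\theta$.

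**The adapted extension.** In case 1, let $0<\delta\le1$ and $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}$. Choose a smooth axisymmetric $\eta$ that equals $1$ near $\partial\Omega$, vanishes on $\Omega\setminus\Omega_\delta$, and satisfies $|\nabla^k\eta|\le C\delta^{-k}$ for $k\le2$. In case 2, let $\eta\equiv1$ and $\delta=1$. Define
$$
\tilde\Psi=\eta\Psi,\qquad\tilde h=\eta h+\nabla\eta\times\Psi\nabla\theta,\qquad g=\chi(\psi)\tilde h+\chi'(\psi)\tilde\Psi\,u_m .
$$
Then $g=h$ near $\partial\Omega$. Also $g_m=\nabla(\chi(\psi)\tilde\Psi)\times\nabla\theta$, so $\operatorname{div}g=0$ off the axis.

We have $|\tilde\Psi|\le C$, $|\tilde h|+|\nabla\tilde\Psi|\le C/\delta$ and $|\nabla\tilde h|\le C/\delta^2$. Therefore
$$
|g|+|\nabla g|\le C\Big(\frac1{\delta^2}+\frac{|u|}{\delta L}+\frac{|\nabla u|}{L}+\frac{r|u_m|^2}{L^2}\mathbf 1_E\Big).
$$
Thus $g\in h+V_p$. Lemma 7 and $L\ge1$ give
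$$
\|g\|_{1,p}\le C\big(\delta^{-2}+\delta^{-1}\varepsilon^{-1}+\varepsilon^{-(2-1/p)}\big),\qquad\|g\|_{p'}\le C\big(\delta^{-1}+R\varepsilon^{\vartheta/p'}\big). \tag{14}
$$

**The convective term.** By (4), $b(v,v,v-g)=-\int(\operatorname{curl}v\times v)\cdot g$. Expand $v=u+h$, recall that $h$ is Lipschitz, and use (4) again. This gives
$$
|b(v,v,v-g)|\le|b(u,u,g)|+CR\|g\|_{p'}.
$$
We now use the decomposition
$$
u\cdot\nabla u=u_m\cdot\nabla u_m+\Big(u_m\cdot\nabla u_\theta+\frac{u_ru_\theta}{r}\Big)e_\theta-\frac{u_\theta^2}{r}e_r .
$$
By (4), the first term contributes $\int\chi(\psi)(\operatorname{curl}u_m\times u_m)\cdot\tilde h$, since the part of $g$ parallel to $u_m$ drops out. The second term sees only $g_\theta=\chi(\psi)\eta h_\theta$. Together these two contribute at most
$$
C\delta^{-1}R\,\|u_m\|_{L^{p'}(E)}\le C\delta^{-1}R^2\varepsilon^{\vartheta/p'}.
$$

The third term occurs only in case 1. Since $g_r=-r^{-1}\partial_z(\chi(\psi)\tilde\Psi)$, we integrate by parts in $z$ on $\{r>\rho\}$ and let $\rho\to0$. Using $|\Psi|\le Cr^2$, we obtain
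$$
\Big|\int\frac{u_\theta^2}{r}g_r\Big|=2\Big|\int\chi(\psi)\frac{\tilde\Psi}{r^2}\,u_\theta\,\partial_zu_\theta\Big|\le CR\,\|u\|_{L^{p'}(\Omega_\delta)}\le CR^2\delta^{4-6/p}.
$$
The last step interpolates between $\|u\|_{L^p(\Omega_\delta)}\le C\delta R$ and $\|u\|_{p^*}\le CR$. Altogether,
$$
|b(v,v,v-g)|\le C\big(R\delta^{-1}+R^2\delta^{-1}\varepsilon^{\vartheta/p'}+R^2\delta^{4-6/p}\big), \tag{15}
$$
and the last term is absent in case 2.

**The bound.** Take $\varepsilon=R^{-t}$ with $t=0.99\,p/(2p-1)$. Take $\delta=R^{-s}$, with $s=0.157$ in case 1 and $s=0$ in case 2. The numbers $2s$, $s+t$ and $t(2-1/p)$ are all less than $1$, so $\|g\|_{1,p}=o(R)$ by (14). Also $1+s<p$.

In case 1 we have $2-p\le0.125$, while
$$
\frac{t\vartheta}{p'}-s\ge0.891\cdot\frac7{22}-0.157=0.1265,\qquad s\Big(4-\frac6p\Big)\ge0.157\cdot0.8=0.1256.
$$
In case 2 we have $2-p<0.2$, while $t\vartheta/p'\ge0.7425\cdot\frac4{13}>0.22$.

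So the right side of (15) is $o(R^p)$. Now (6) gives $R\le C$, and Lemma 5 completes the proof. ∎

## 5. Arbitrary fluxes and divergence: proof of Theorem 3

We use three published facts. Let $\phi\in H^2(\mathbb R^2)$ be continuous with compact support, and let $w=\nabla^\perp\phi$.

- **Level sets** [BKK]; see also [KPR, §2]. For almost every $t$, the set $\{\phi=t\}$ is a finite disjoint union of $C^1$ Jordan curves. At each point of these curves, $\phi$ is differentiable with nonzero gradient.
- **Coarea formula** [MSZ]. For Borel $\zeta\ge0$, we have $\int\zeta|\nabla\phi|\,dx=\int_{\mathbb R}\int_{\{\phi=t\}}\zeta\,d\mathcal H^1dt$.
- **Commutator lemma** [DL, Lemma II.1]. If $\omega\in L^2$ and $\operatorname{div}(\omega w)=0$ in $\Omega$, then the mollifications $\omega^\epsilon$ satisfy $w\cdot\nabla\omega^\epsilon\to0$ in $L^1_{\rm loc}(\Omega)$.

The next lemma approximates the Bernoulli function of a plane Euler flow by exact first integrals of nearby velocity fields.

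**Lemma 8.** *Let $w_k\rightharpoonup w$ in $V_2$, with compactly supported stream functions $\phi_k,\phi$. Put $\omega=\Delta\phi$, and suppose that $\omega\nabla\phi=\nabla B$ in $\Omega$. Then there are Borel sets $Z_1\subset Z_2\subset\cdots$ covering almost all of $\{w\ne0\}$, and functions $B_n,B_{n,k}\in W^{1,4}(\Omega)$, such that*
$$
\nabla B_n=\mathbf 1_{Z_n}\nabla B,\qquad w_k\cdot\nabla B_{n,k}=0.
$$
*Moreover, $B_{n,k}\to B_n$ in $W^{1,4}$ as $k\to\infty$, and $B_n\to B$ in $W^{1,1}$ as $n\to\infty$.*

*Proof.* By compact embedding, $\phi_k\to\phi$ uniformly and in $W^{1,q}$ for all $q<\infty$.

*Step 1: elementary fields.* Call a field $\mathbf 1_U\,m(\phi)\nabla\phi$ *elementary* if $U\subset\mathbb R^2$ is bounded and open, and $m$ is a bounded Borel function vanishing near the compact set $\phi(\partial U)$.

Such a field equals $\nabla M(\phi)$ in $U$, where $M'=m$, and it vanishes near $\mathbb R^2\setminus U$. So it is curl-free, and hence a gradient on $\mathbb R^2$. By uniform convergence the same holds for $\mathbf 1_U\,m(\phi_k)\nabla\phi_k$ when $k$ is large. This last field is orthogonal to $w_k$.

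We claim that $m(\phi_k)\nabla\phi_k\to m(\phi)\nabla\phi$ in $L^4$. Since $M(\phi_k)\to M(\phi)$ uniformly, the convergence holds weakly in $L^2$. The same is true with $m^2$ in place of $m$. Pairing the latter with the strongly convergent $\nabla\phi_k$ gives
$$
\int m(\phi_k)^2|\nabla\phi_k|^2\to\int m(\phi)^2|\nabla\phi|^2.
$$
So the convergence is strong in $L^2$. Boundedness in $L^8$ proves the claim.

*Step 2: $\omega$ is constant on almost every level curve.* Fix a Borel representative of $\omega$. Since $\omega w=\nabla^\perp B$, the commutator lemma gives
$$
|w\cdot\nabla\omega^\epsilon|+|w|\,|\omega^\epsilon-\omega|\to0\quad\text{in }L^1_{\rm loc}(\Omega).
$$
For all but finitely many $t$, the set $\{\phi=t\}$ is a compact subset of $\Omega$. Apply the coarea formula and pass to a diagonal subsequence. For almost every $t$,
$$
\int_{\{\phi=t\}}\big(|\partial_\tau\omega^\epsilon|+|\omega^\epsilon-\omega|\big)\,d\mathcal H^1\to0,
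$$
where $\tau=w/|w|$ is the unit tangent. Hence, for almost every $t$, the function $\omega$ is $\mathcal H^1$-a.e. constant on each curve of $\{\phi=t\}$.

*Step 3: a countable covering.* Consider the countably many triples $(U,I,\ell)$ such that $U$ is a finite union of rational open discs, $I$ is a bounded rational open interval with $\bar I\cap\phi(\partial U)=\emptyset$, and $\ell\in\mathbb N$.

For each triple, let $m(t)$ be the mean of $\omega$ on $U\cap\{\phi=t\}$, or $0$ if the mean is undefined. Let $K$ be the set of $t\in I$ such that $|m(t)|\le\ell$ and $\omega=m(t)$ holds $\mathcal H^1$-a.e. on $U\cap\{\phi=t\}$. Both $m$ and $K$ are measurable by the coarea formula. We take Borel versions, which is harmless because $\nabla\phi=0$ a.e. on the preimage of a null set.

Enumerate the triples and put $A_i=U_i\cap\phi^{-1}(K_i)$. By coarea,
$$
\omega\nabla\phi=m_i(\phi)\nabla\phi\quad\text{a.e. on }A_i .
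$$
For almost every $t$, each curve of $\{\phi=t\}$ lies in a set $U$ whose closure misses the other curves of that level. By Step 2, the curve then lies in some $A_i$. By coarea again, the $A_i$ cover almost all of $\{w\ne0\}$.

*Step 4: conclusion.* Let $Z_n=A_1\cup\dots\cup A_n$. A finite intersection of sets $A_i$ has the form $(\bigcap U_i)\cap\phi^{-1}(\bigcap K_i)$. The closure of $\bigcap K_i$ misses $\phi(\partial\bigcap U_i)$, because $\partial\bigcap U_i\subset\bigcup\partial U_i$. By inclusion–exclusion, $\mathbf 1_{Z_n}\omega\nabla\phi$ is therefore a finite sum of elementary fields.

Let $B_n$ be a potential of this sum. For large $k$, let $B_{n,k}$ be a potential of the same sum with $\phi_k$ in place of $\phi$; for the other $k$ take a constant. Normalize all these functions to have the same mean over $\Omega$ as $B$. Step 1 gives $B_{n,k}\to B_n$ in $W^{1,4}$. Since $\nabla B=0$ on $\{w=0\}$, dominated convergence gives $B_n\to B$ in $W^{1,1}$. ∎

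**Proof of Theorem 3.** By Lemma 5 it suffices to bound the solutions of (5). Suppose instead that $v_k=h+u_k$ solve (5) with parameters $\lambda_k$, and that $R_k:=\|\nabla u_k\|_2\to\infty$. Put
$$
w_k=u_k/R_k=\nabla^\perp\phi_k,\qquad\omega_k=\Delta\phi_k,
$$
so that $\|\omega_k\|_2=1$. Along a subsequence, $\lambda_k\to\lambda$, $w_k\rightharpoonup w=\nabla^\perp\phi$ in $V_2$, and $\omega_k\rightharpoonup\omega=\Delta\phi$ in $L^2$.

*Step 1: testing with first integrals.* Suppose that $G_k\to G$ in $W^{1,4}(\Omega)$ and $w_k\cdot\nabla G_k=0$. Then $\varphi_k=G_kw_k$ is a bounded sequence in $V_2$. We test (5) with $\varphi_k/R_k$.

By (2) and (3), $\|S(x,Dv_k)-2\nu Dv_k\|_2=o(R_k)$. For fields in $V_2$ we have $2\int Dw_k:D\varphi_k=\int\omega_k\operatorname{curl}\varphi_k$. So the viscous term equals
$$
\nu\int G_k\omega_k^2+\nu\int\omega_k\nabla\phi_k\cdot\nabla G_k+o(1).
$$
Next, $v_k^\perp\cdot w_k=h^\perp\cdot w_k=h\cdot\nabla\phi_k$. By (4), the convective term equals
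$$
\lambda_k\int\big(\omega_k+R_k^{-1}\operatorname{curl}h\big)\,G_k\,h\cdot\nabla\phi_k .
$$
The force term tends to zero. Both $\nabla\phi_k\cdot\nabla G_k$ and $G_k\,h\cdot\nabla\phi_k$ converge strongly in $L^2$. Therefore
$$
\nu\lim_{k\to\infty}\int G_k\omega_k^2+\int\omega\nabla\phi\cdot(\nu\nabla G+\lambda Gh)=0. \tag{16}
$$

*Step 2: the Euler limit.* With $G_k=1$, identity (16) reads
$$
\nu+\lambda\int\omega\nabla\phi\cdot h=0.
$$
Thus $\lambda>0$ and $\omega\nabla\phi\not\equiv0$.

Now divide (5) by $R_k^2$, for fixed $\varphi\in V_2$, and pass to the limit. This gives $b(w,w,\varphi)=0$, that is, $\int\omega\nabla\phi\cdot\varphi=0$. By de Rham's theorem,
$$
\omega\nabla\phi=\nabla B,\qquad B\in W^{1,q}(\Omega)\ \text{ for all }q<2,
$$
and $B$ is not constant.

*Step 3: an inequality for $B$.* Let $\beta\in C^1(\mathbb R)$ be bounded, nonnegative and nondecreasing. Apply (16) with $G_k=\beta(B_{n,k})$, where $B_{n,k}$ comes from Lemma 8. The first term of (16) is nonnegative, so
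$$
\nu\int_{Z_n\cap\Omega}\beta'(B_n)|\nabla B|^2\le\int_\Omega\beta(B_n)\,|h|\,|\nabla B|.
$$
Let $n\to\infty$ along a subsequence with $B_n\to B$ a.e. Fatou's lemma on the left and dominated convergence on the right give
$$
\nu\int_\Omega\beta'(B)|\nabla B|^2\le\int_\Omega\beta(B)\,|h|\,|\nabla B|.
$$
Fix $t\in\mathbb R$. Let $\beta(s)$ increase to $(s-t)_+$, with $\beta'$ increasing to $\mathbf 1_{(t,\infty)}$. For $y_t=(B-t)_+$ we obtain
$$
\nu\int|\nabla y_t|^2\le\int y_t\,|h|\,|\nabla y_t|. \tag{17}
$$
The right side is finite, because $B$ and $h$ lie in $L^q$ for every finite $q$. Hence $y_t\in H^1(\Omega)$.

*Step 4: the contradiction.* We use the argument of the weak maximum principle [GT, Theorem 8.1]. Let $t^*=\operatorname{ess\,sup}B\le\infty$. Since $B$ is not constant, there is $t_0<t^*$ with $|\{B<t_0\}|>0$.

For $t_0<t<t^*$, the function $y_t$ is nonzero and vanishes on this fixed set. The Poincaré–Sobolev inequality gives $0<\|y_t\|_4\le C\|\nabla y_t\|_2$, with $C$ independent of $t$. Also $\nabla y_t=0$ a.e. outside $\{t<B<t^*\}$. So (17) and Hölder's inequality imply
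$$
\nu\le C\,\|h\|_{L^4(\{t<B<t^*\})}.
$$
As $t\uparrow t^*$, these sets decrease to a null set, so the right side tends to zero. This contradiction proves the a priori bound, and with it the theorem. ∎
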